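# Proving the correspondence between fixed points, probability extrema and stationary currents for two-species reaction systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the stream function of the stationary current $j_s$ of a two-species Fokker-Planck equation, divided by the stationary density $p_s$, obeys a closed equation with a comparison principle. This gives the rotation sense of every center of $j_s$ for all system sizes $N$ and all positive definite diffusion matrices. For closed systems that satisfy Dulac's condition, we prove that at large $N$ the critical points of $p_s$ away from the boundary correspond one-to-one to the fixed points of the convective field $\alpha$, saddles included. The same holds for the fixed points of $j_s$ if $\nabla\times D^{-1}\alpha$ has no zero. No smooth potential is assumed. Corresponding points are $O(1/N)$ apart at a sink. At a saddle with eigenvalue ratio $\mu>1$ they are $O(N^{-\min(1,\mu/2)})$ apart, with a logarithmic factor at $\mu=2$, and these rates are optimal for $p_s$. We also derive the dipole and quadrupole currents that occur at sinks.

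## I. Introduction

Models of gene circuits, chemical reactors and populations often involve so few particles that fluctuations matter. A common description is the Fokker-Planck equation (FPE), in which the noise strength is set by the inverse system size $1/N$ [1]. In a driven system the stationary density $p_s$ is accompanied by a circulating current $j_s$, and usually neither is known explicitly.

One would therefore like to read their shape from the coefficients of the FPE. Stochastic phase portraits do this by identifying extrema of $p_s$ with fixed points of the convective field $\alpha$ [2]. Mendler and Drossel [3] argued that these points coincide with each other, and with the fixed points of $j_s$, to leading order in $1/N$. Their expansion presupposes a smooth orthogonal decomposition of $\alpha$. They also estimated the rotation sense of $j_s$ from the sign of $\nabla\times D^{-1}\alpha$, where $D$ is the diffusion matrix. Numerically they found dipoles, a quadrupole, and discrepancies at saddles. They left open when an extremum of $p_s$ stays close to the fixed point of $\alpha$.

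Parts of this picture are known. Linear systems were solved by Kwon, Ao and Thouless [4], and the shift of the maximum caused by nonlinear terms was calculated perturbatively by Kwon and Ao [5]. For a single attracting fixed point, there are rigorous expansions of $p_s$ in the region where the quasipotential is smooth [6]. Mou, Qi, Shen and Yi [7] treat more general attractors and obtain weak convergence of $j_s/p_s$. Recent work on double wells describes $p_s$ relative to a given potential [8]. For two coupled Brownian particles, Teitsworth and Neu [9] found the sign of the stream function from a maximum principle.

However, the quasipotential is in general not smooth [10], and weak convergence does not control zeros. For a general drift, these results therefore neither exclude additional critical points nor locate the saddles, where $p_s$ is exponentially small.

The goal of this paper is to do both. We first derive a comparison principle and its consequences for arbitrary $N$. We then use it close to the fixed points and away from them, which gives the main result, Result 2. Next we show that its rates at saddles cannot be improved. Finally we treat dipoles, model systems and non-physical currents.

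## II. Methods

### A. Fokker-Planck equation

With $\varepsilon=1/(2N)$ and $x=(x_1,x_2)$, the stationary FPE reads

$$
j_s=\alpha p_s-\varepsilon D\nabla p_s,\qquad \nabla\cdot j_s=0. \tag{1}
$$

The convective field $\alpha$ is the drift minus $\varepsilon$ times the divergence of $D$. We assume that $\alpha$ and $D$ are smooth in $(x,\varepsilon)$ up to $\varepsilon=0$, and that $D$ is symmetric and positive definite. The deterministic drift is $f=\alpha|_{\varepsilon=0}$.

We call the system *closed* if these assumptions hold on the closure of a bounded, smooth, simply connected domain $\Omega$, and no current crosses $\partial\Omega$. The stationary density is then unique, smooth and positive on $\bar\Omega$. The letters $c,C$ denote positive constants that do not depend on $\varepsilon$.

### B. Stream function

Since $j_s$ is solenoidal, we can write

$$
j_s=R\nabla\psi,\qquad R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{2}
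$$

In a closed system we choose $\psi=0$ on $\partial\Omega$. Nondegenerate maxima of $\psi$ are counterclockwise centers of $j_s$, and nondegenerate minima are clockwise centers. We will use $\nabla\times v=\nabla\cdot(Rv)$ and the identity $RM^{-1}=M^TR/\det M$ for invertible $2\times2$ matrices.

We put $\omega=\nabla\times D^{-1}\alpha$ and

$$
d=\sqrt{\det D},\quad G=\frac Dd,\quad \rho=d\,p_s,\quad \beta=\frac\alpha d+\varepsilon G\nabla\ln d,\quad \kappa=-\nabla\cdot\beta. \tag{3}
$$

Then $\det G=1$, and $G^{-1}\beta$ differs from $D^{-1}\alpha$ by a gradient. Hence

$$
j_s=\beta\rho-\varepsilon G\nabla\rho,\qquad \omega=\nabla\cdot(GR\beta). \tag{4}
$$

### C. Deterministic rate equations and Dulac's condition

Our global results use the following condition.

**(D)** The fixed points of $f$ in $\bar\Omega$ are interior and have invertible Jacobians $J_f$, and there is a smooth $B>0$ with $\nabla\cdot(Bf)<0$ on $\bar\Omega$.

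Under (D) there are no periodic orbits, and $\operatorname{tr}J_f<0$ at every fixed point. Each fixed point is thus either a sink, meaning that it is linearly stable, or a saddle whose eigenvalues $\lambda_-<0<\lambda_+$ satisfy

$$
\mu=|\lambda_-|/\lambda_+>1 .
$$

If $f$ points inward on $\partial\Omega$, these two dynamical properties also imply that $B$ exists, by a standard averaging argument. Let $\phi_t$ be the flow and $\Delta_t=\exp\int_0^t(\nabla\cdot f)\circ\phi_{t'}\,dt'$. Then $\Delta_T<1$ on $\bar\Omega$ for some $T$. Otherwise, averages over longer and longer orbit segments would produce an invariant probability measure under which $\nabla\cdot f$ has nonnegative mean. By Poincaré recurrence and the Poincaré-Bendixson theorem, this measure is carried by the fixed points, which is a contradiction. Since $\nabla\cdot(\Delta_tf)=\partial_t\Delta_t$, we can take $B=\int_0^T\Delta_t\,dt$.

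In particular, (D) covers every inward-pointing drift with a globally attracting sink.

### D. Properties of elliptic equations

We use the maximum principle, Harnack's inequality and interior Schauder estimates [11]. The last two give the following *compactness property*. Let $P>0$ with $P(0)=1$ solve a uniformly elliptic linear equation on a disc centered at $0$. On any smaller disc, $\ln P$ and its derivatives are bounded in terms of the ellipticity constant and the bounds on the coefficients and their derivatives.

We also use that every positive solution of $\nabla^2u=u$ on $\mathbb R^2$ is an integral of $e^{k\cdot\xi}$ against a positive measure on $|k|=1$ [12]. An exponential substitution and a linear change of variables give the following form. Suppose $P>0$ with $P(0)=1$ solves $\nabla\cdot(\hat fP-D_0\nabla P)=0$ on $\mathbb R^2$, with constant $\hat f\ne0$ and constant positive definite $D_0$. Then

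$$
P(\xi)=\int e^{k\cdot\xi}\,\pi(dk), \tag{5}
$$

where $\pi$ is a probability measure on the ellipse $k\cdot D_0k=\hat f\cdot k$.

## III. Results

### A. A closed equation for the current

Let $h$ be any smooth trial function, and put $u=\psi-\varepsilon h\rho$. Equations (2) and (4) give

$$
R\nabla u=(\beta-\varepsilon R\nabla h)\rho-\varepsilon(G+hR)\nabla\rho. \tag{6}
$$

We multiply by $R(G+hR)^{-1}/\rho$ and take the divergence. The last term drops out, because it becomes the curl of a gradient. Using $\det(G+hR)=1+h^2$ and $\nabla\cdot[hR\nabla h/(1+h^2)]=0$, we obtain

$$
-\nabla\cdot\frac{(G-hR)\nabla u}{(1+h^2)\rho}
=\nabla\cdot\frac{GR\beta+h\beta+\varepsilon G\nabla h}{1+h^2}
=\frac{\mathcal W[h]}{1+h^2}, \tag{7}
$$

where

$$
\mathcal W[h]=\varepsilon\nabla\cdot(G\nabla h)-\frac{2\varepsilon h}{1+h^2}\nabla h\cdot G\nabla h+b_h\cdot\nabla h-\kappa h+\omega, \tag{8}
$$

$$
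b_h=\frac{(1-h^2)\beta-2hGR\beta}{1+h^2}. \tag{9}
$$

The expression $\mathcal W[h]$ does not contain $p_s$. Choosing $h$ so that $u=0$, we find that

$$
q=\frac{\psi}{\varepsilon\rho}\qquad\text{satisfies}\qquad \mathcal W[q]=0. \tag{10}
$$

Density and current are recovered from $q$ through

$$
\varepsilon\nabla\ln\rho=(G+qR)^{-1}(\beta-\varepsilon R\nabla q),\qquad
j_s=\varepsilon\rho R(\nabla q+q\nabla\ln\rho). \tag{11}
$$

Up to conventions, $qdR$ is the antisymmetric matrix of Ao and coworkers [4,13].

The left side of (7) is an elliptic operator acting on $u$, with no zeroth-order term. If $\mathcal W[h]\le0$ in a bounded region $\Omega'$, then $u$ attains its maximum on $\partial\Omega'$. In particular,

$$
\mathcal W[h]\le0\ \text{in }\Omega',\quad q\le h\ \text{on }\partial\Omega'
\quad\Longrightarrow\quad q\le h\ \text{in }\Omega'. \tag{12}
$$

The same holds with all inequalities reversed. This comparison principle bounds the current relative to $p_s$, so it remains useful where $p_s$ is exponentially small.

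### B. The rotation sense and strength of $j_s$

For $h=0$, Eq. (7) becomes $-\nabla\cdot(G\nabla\psi/\rho)=\omega$, which extends the equation of Ref. [9] to arbitrary $D$. At a fixed point of $j_s$ it reduces to $-\operatorname{tr}(G\operatorname{Hess}\psi)=\rho\omega$. Thus $\omega>0$ at a nondegenerate maximum of $\psi$, and $\omega<0$ at a nondegenerate minimum.

Along a closed streamline, traversed in the direction of $j_s$, Eq. (1) gives $\oint D^{-1}\alpha\cdot dx=\oint p_s^{-1}D^{-1}j_s\cdot dx>0$. Stokes' theorem relates this to the enclosed integral of $\omega$.

For constant $h$ we have $\mathcal W[h]=\omega-\kappa h$, to which we can apply (12). Taken together, we have shown the following.

**Result 1.** *For every $N$ and every closed system, the rotation sense of a center of $j_s$ is the sign of $\omega$ at that center. The rotation sense of a closed streamline is the sign of the integral of $\omega$ over its interior. If $\kappa>0$ on $\bar\Omega$, then*

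$$
\min\Big(0,\min_{\bar\Omega}\frac\omega\kappa\Big)\le\frac{2N\psi}{\sqrt{\det D}\;p_s}\le\max\Big(0,\max_{\bar\Omega}\frac\omega\kappa\Big). \tag{13}
$$

### C. Bounding $q$ for large $N$

#### 1. Closed systems with Dulac's condition

We insert $h=1/(tBd)$, with a small constant $t$ of either sign, into the middle expression of (7). This gives

$$
\frac{\mathcal W[h]}{1+h^2}=t\,\big[\nabla\cdot(Bf)+O(|t|+\varepsilon)\big].
$$

For small fixed $|t|$ and all small $\varepsilon$, the bracket is negative. Since $q=0$ on $\partial\Omega$, (12) yields

$$
|q|\le C\quad\text{on }\bar\Omega. \tag{14}
$$

Suppose in addition that $\omega|_{\varepsilon=0}>0$ on $\bar\Omega$. Let $\zeta$ be a smooth function with compact support in $\Omega$ that equals $1$ on a given compact set $K$. Then $\mathcal W[t\zeta]=\omega+O(t)>0$ for small $t>0$, so $q\ge t$ on $K$. If $\omega<0$, we get $q\le-t$ in the same way.

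#### 2. Sinks of arbitrary systems

Near a sink we need neither (D) nor a boundary condition. Let $p_s$ be any positive solution of (1) in a fixed neighborhood of the sink, which we place at the origin. Put

$$
r=(|x|^2+\varepsilon)^{1/2}.
$$

Since $|\alpha|\le Cr$, the compactness property on rescaled discs of radius $\varepsilon/r$ gives

$$
\varepsilon|\nabla\ln p_s|\le Cr. \tag{15}
$$

Let $E$ be a small multiple of a quadratic Lyapunov function for $J_f$. On a small ellipse $\{E\le3E_0\}$ we then have $\kappa\ge c$ and $f\cdot\nabla E+\nabla E\cdot D\nabla E\le-c|x|^2$. There, the generator $\mathcal G=\alpha\cdot\nabla+\varepsilon\nabla\cdot D\nabla$ and the function $\varphi=e^{E/\varepsilon}$ satisfy

$$
\mathcal G\varphi\le(C-c|x|^2/\varepsilon)\,\varphi .
$$

Choose a smooth concave $\Phi$ with $\Phi'=1$ below $e^{2E_0/\varepsilon}$ and $\Phi'=0$ above $e^{3E_0/\varepsilon}$. Stationarity gives $0=\int p_s\mathcal G\Phi(\varphi)\le\int p_s\Phi'(\varphi)\mathcal G\varphi$, and therefore

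$$
\int_{E\le2E_0}p_s\varphi\le\int p_s\Phi'(\varphi)\varphi\,\big(C+1-c|x|^2/\varepsilon\big)\le C'\varepsilon\,p_s(0).
$$

In the last step we used (15) and the fact that the integrand is positive only for $|x|=O(\sqrt\varepsilon)$.

By (15), $p_s\varphi$ varies by a bounded factor on discs of radius $\varepsilon$. Hence $p_s$ and $|j_s|$ are at most $C\varepsilon^{-1}e^{-E_0/\varepsilon}p_s(0)$ on the curve $\{E=E_0\}$. We normalize $\psi$ to vanish at one point of this curve. The maximum principle for $u$, with the constants $h=\pm\sup|\omega/\kappa|$, then gives

$$
|\psi|\le C\varepsilon\rho+\varepsilon e^{-E_0/(2\varepsilon)}p_s(0)
$$

inside the curve. By (15), $p_s\ge e^{-E_0/(2\varepsilon)}p_s(0)$ on a sufficiently small fixed disc. Thus $|q|\le C$ on that disc.

### D. Approximating $j_s$ near a fixed point

Let the origin be a sink or a saddle with $\mu>1$, and let $|q|\le C$ on a fixed disc around it. A star denotes the value at $x=0$, $\varepsilon=0$. With $A=J_f/d_*$ we have $\kappa_*=-\operatorname{tr}A>0$ and $\omega_*=\operatorname{tr}(G_*RA)$. We define

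$$
q_*=\frac{\omega_*}{\kappa_*},\qquad U=-(G_*+q_*R)^{-1}A,\qquad
\tilde A=\frac{(1-q_*^2)A-2q_*G_*RA}{1+q_*^2}. \tag{16}
$$

The first two are the quantities of the linear theory [4].

The choice of $q_*$ makes $\operatorname{tr}(RU)=0$, so $U$ is symmetric. Furthermore $\det U=\det A/(1+q_*^2)$ and $\operatorname{tr}(G_*U)=\kappa_*$. Hence $U$ is positive definite at a sink and indefinite at a saddle. The matrix $\tilde A$ has the same trace and determinant as $A$, and thus the same eigenvalues.

#### 1. A first estimate

Let $H>0$ bound $|q-q_*|$. On the disc $|x|\le a$, with $\varepsilon\le a^2$, put $w=H(r/a)^\gamma$, where $0<\gamma\le1$. Then $Hr/(2a)\le w\le2H$, and $w\ge H$ on the boundary.

The first and second derivatives of $w$ are bounded by $C\gamma w/r$ and $C\gamma w/r^2$. Also $|b_h|\le Cr$ for all $h$, and $\omega-\kappa q_*=O(r)$. For small $a$, Eq. (8) therefore gives

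$$
\pm\mathcal W[q_*\pm w]\le(C\gamma-\kappa_*/2)\,w+Cr,
$$

with $C$ independent of $a$ and $\gamma$. The right side is negative if $\gamma$ and $a$ are small. From (12) we obtain

$$
|q-q_*|\le Cr^\gamma. \tag{17}
$$

#### 2. The rate

The substitution $v=(1+q_*^2)(\arctan q-\arctan q_*)$ removes the quadratic gradient term from (10):

$$
\mathcal Lv:=\varepsilon\nabla\cdot(G\nabla v)+b_q\cdot\nabla v-\tilde\kappa v=-\frac{1+q_*^2}{1+q^2}\,\sigma,\qquad \sigma=\omega-q_*\kappa. \tag{18}
$$

Here $\tilde\kappa=\kappa(1+q_*^2)(q-q_*)/[(1+q^2)v]$, which is $\kappa$ times a smooth positive function of $q$ that equals $1$ at $q_*$. We regard $\mathcal L$ as a linear operator. We have $\sigma=O(r)$ and, by (17),

$$
b_q=\tilde Ax+O(r^{1+\gamma}),\qquad \tilde\kappa=\kappa_*+O(r^\gamma).
$$

We choose a scalar product with $\langle x,\tilde Ax\rangle\le\lambda\|x\|^2$, where $\lambda>0$, and put $\nu=\kappa_*/\lambda$. At a saddle we make the eigenvectors of $\tilde A$ orthonormal and take $\lambda$ to be its positive eigenvalue, so that $\nu=\mu-1$. At a sink a Lyapunov norm permits any $\lambda>0$, so that $\nu$ can be as large as we wish.

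Let $s=(\|x\|^2+L\varepsilon)^{1/2}$ with $L\ge1$, and let $F(s)$ satisfy $0<sF'\le CF$ and $s|F''|\le CF'$ for small $s$. Then

$$
\tilde Ax\cdot\nabla F\le\lambda F'\,(s-L\varepsilon/s),\qquad \varepsilon\nabla\cdot(G\nabla F)\le C\varepsilon F'/s,
$$

with $C$ independent of $L$. For a large fixed $L$, the negative term in the first estimate absorbs the second, and

$$
\mathcal LF\le\lambda(sF'-\nu F)+Cs^\gamma F. \tag{19}
$$

We take

$$
F=s\quad(\nu>1),\qquad F=s\ln(1/s)\quad(\nu=1),\qquad F=s^\nu-s^{\nu+\eta}\quad(\nu<1),
$$

where $0<\eta<\min(\gamma,1-\nu)$. The values of $sF'-\nu F$ are $-(\nu-1)s$, $-s$ and $-\eta s^{\nu+\eta}$, respectively. In each case $\mathcal LF\le-cs$ on a small fixed disc. Since $\tilde\kappa>0$, the maximum principle applies to $CF\pm v$ with large $C$, and gives $|v|\le CF(s)$.

For $|x|=O(\sqrt\varepsilon)$ this means $q-q_*=O(\sqrt N\,\ell_N)$, where

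$$
\ell_N=\begin{cases}N^{-1}&\text{at a sink, or at a saddle with }\mu>2,\\ N^{-1}\ln N&\text{at a saddle with }\mu=2,\\ N^{-\mu/2}&\text{at a saddle with }1<\mu<2.\end{cases} \tag{20}
$$

#### 3. The local fields

Put $\xi=x/\sqrt\varepsilon$, and let $\xi$ range over any fixed disc centered at the origin. By the compactness property, all $\xi$-derivatives of $\ln\rho$ are bounded. By (11), so are those of $q$. In the variable $\xi$, Eq. (18) thus has uniformly smooth coefficients and a right side that is $O(\sqrt\varepsilon)$ in $C^1$. Schauder's estimate gives $q-q_*=O(\sqrt N\ell_N)$ in $C^2$.

Inserting this into (11), we find in the $C^1$ norm

$$
\nabla_\xi\ln p_s=-U\xi+O(\sqrt N\ell_N),\qquad
\frac{j_s}{\sqrt\varepsilon\,\rho}=-q_*RU\xi+O(\sqrt N\ell_N). \tag{21}
$$

The errors tend to zero. A field that is $C^1$-close to an invertible linear map has exactly one zero on the disc, at a distance of the order of the error. Hence $p_s$ has exactly one critical point there, at $|x|=O(\ell_N)$, and its type is given by $U$. If $\omega_*\ne0$, the same argument applies to $j_s$. The fixed point of $\alpha$ lies at $|x|=O(1/N)$ by the implicit function theorem.

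### E. Correspondence between the fixed points for large $N$

It remains to exclude further critical points and zeros. Let $K$ be a compact subset of an open set on which $|q|\le C$ and on which the fixed points of $f$ are nondegenerate. Fix $c_0>0$. We claim that for small $\varepsilon$, at all points of $K$ farther than $C\sqrt\varepsilon$ from the fixed points,

$$
\varepsilon f\cdot\nabla p_s\ge c|f|^2p_s,\qquad\text{and}\qquad f\cdot D^{-1}j_s\ge c|f|^2p_s\ \text{ wherever }|q|\ge c_0. \tag{22}
$$

Suppose one of these inequalities fails for every choice of constants. Then there are $\varepsilon_n\to0$ and points $x^{(n)}\in K$ at which it fails with $c=1/n$, and such that $a_n=|f(x^{(n)})|$ satisfies $a_n^2/\varepsilon_n\to\infty$. We rescale by

$$
x=x^{(n)}+\frac{\varepsilon_n}{a_n}\xi,\qquad P_n=\frac{p_s(x)}{p_s(x^{(n)})},\qquad \Psi_n=\frac{\psi(x)}{\varepsilon_n\,p_s(x^{(n)})}=q\,d\,P_n .
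$$

Since $\varepsilon_n/a_n^2\to0$, the coefficients $\alpha/a_n$ and $D$ converge along a subsequence to a constant unit vector $\hat f$ and a constant matrix $D_0$. By the compactness property, $P_n$ and $\Psi_n$ converge locally with their derivatives along a further subsequence. The limits satisfy on the whole plane

$$
J:=\hat fP-D_0\nabla P=R\nabla\Psi,\qquad |\Psi|\le CP.
$$

Thus $P$ has the form (5). Using the equation of the ellipse, we find

$$
\hat f\cdot\nabla P(0)=\int k\cdot D_0k\;\pi(dk),\qquad
\hat f\cdot D_0^{-1}J(0)=\int(\hat f-D_0k)\cdot D_0^{-1}(\hat f-D_0k)\;\pi(dk). \tag{23}
$$

If the first inequality in (22) fails, the first integral vanishes, so $\pi$ is concentrated at $k=0$. Then $P=1$ and $R\nabla\Psi=\hat f$. This makes $\Psi$ unbounded, contradicting $|\Psi|\le CP$.

If the second inequality fails, $\pi$ is concentrated at $k=D_0^{-1}\hat f$. Then $J=0$ and $\Psi$ is constant. Since $\inf P=0$, the bound $|\Psi|\le CP$ forces $\Psi=0$, contradicting $|q(x^{(n)})|\ge c_0$.

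This proves (22). Its condition $|q|\ge c_0$ holds in a fixed neighborhood of any fixed point with $\omega_*\neq0$, by (17). It holds on all of $K$ if $\omega$ has no zero, by Sec. III C. The remaining discs of radius $C\sqrt\varepsilon$ are covered by (21). Taken together, we have proved our main result.

**Result 2.** *Let a closed system satisfy (D), and let $K\subset\Omega$ be any compact set with all fixed points of $f$ in its interior. For all sufficiently large $N$, with $\ell_N$ given by (20):*

*(a) The critical points of $p_s$ in $K$ correspond one-to-one to the fixed points of $\alpha$. Each sink has a nondegenerate maximum of $p_s$, and each saddle a nondegenerate saddle of $p_s$, within a distance $O(\ell_N)$.*

*(b) If $\omega_*\ne0$ at a fixed point, then $j_s$ has exactly one fixed point in an $N$-independent neighborhood of it, within a distance $O(\ell_N)$. At a sink this is a center with rotation sense $\operatorname{sgn}\omega_*$. At a saddle it is a saddle.*

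*(c) If $\omega|_{\varepsilon=0}$ has no zero in $\bar\Omega$, then $j_s$ has no other fixed points in $K$.*

*In a fixed small neighborhood of a sink, (a) and (b) hold without (D) and for any boundary condition.*

#### Example: Rotationally symmetric model

The hypotheses cannot simply be dropped. On a disc, take $D=\mathrm{Id}$ and $f=f_re_r+f_\varphi e_\varphi$ with radial coefficient functions, as in Ref. [3]. Then $p_s\propto\exp(\varepsilon^{-1}\int f_r)$ and $j_s=p_sf_\varphi e_\varphi$ exactly.

If $f_r=-|x|$ and $f_\varphi$ changes sign, (D) holds, but $j_s$ vanishes on a circle on which $\alpha\neq0$. Part (c) therefore needs a condition on $\omega$. If instead $f_r$ vanishes where $f_\varphi\ne0$, there is a periodic orbit of critical points of $p_s$, and (a) fails.

### F. How the rates at saddles are attained

The scale $N^{-\mu/2}$ and the threshold $\mu=1$ are familiar from the exit problem. There, Maier and Stein [14] found this scale for the distribution of exit points when $\mu<1$. We now show that it is the true displacement of the saddle of $p_s$ in an example with $1<\mu<2$, and that the other rates in (20) for saddles are attained as well.

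On a large disc centered at the origin, consider the closed system

$$
D=\mathrm{Id},\qquad \alpha=f=(x_1-x_1^3,\ x_1^2-\mu x_2). \tag{24}
$$

With $\nu=\mu-1$ we have $\omega=2x_1$ and $\kappa=\nu+3x_1^2$. For $\mu>1$, condition (D) holds with $B=1$. We also allow $0<\mu<1$.

By mirror symmetry, $\psi=0$ on the axis $x_1=0$. Comparison with $h=0$ gives $q\ge0$ on the right half disc. Comparison with $t\zeta$, as in Sec. III C, gives $q\ge c$ on each compact subset of the open half disc.

Put $\chi=(x_2^2+L\varepsilon)/x_1^2$ with $L\ge1$. On the region $\{0<x_1<a,\ \chi<1\}$ we try $h=t\,F(x_1)(1-\chi)$, where now

$$
F=x_1\ \ (\nu>1),\qquad x_1\ln(1/x_1)\ \ (\nu=1),\qquad x_1^\nu+x_1^{3\nu/2}\ \ (0<\nu<1),\qquad 1\ \ (\nu<0).
$$

In this region the $k$-th derivatives of $h$, for $k\le2$, are bounded by $CtF/x_1^k$, with $C$ independent of $L$. Furthermore $\varepsilon/x_1^2\le\chi/L$ and $b_h=(x_1,-\mu x_2)+O(x_1^2+x_1h)$. Direct differentiation gives

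$$
(x_1\partial_1-\mu x_2\partial_2-\nu)h\ge t\,\big[(x_1F'-\nu F)(1-\chi)+2F\chi\big].
$$

For large $L$, the term $\varepsilon\nabla^2h$ is at least $-tF\chi$. Therefore

$$
\mathcal W[h]\ge2x_1+t\,\big[\min(x_1F'-\nu F,\,F)-CF\,(x_1+tF)\big]. \tag{25}
$$

For small $a$ and $t$, the bracket is positive if $\nu<0$ or $0<\nu<1$, and it is at least $-Cx_1$ if $\nu\ge1$. In all cases $\mathcal W[h]\ge0$ for small $t$. On $\chi=1$ we have $h=0\le q$, and on $x_1=a$ we have $h\le q$ after decreasing $t$. Hence $q\ge h$ in the region.

In the variable $\xi=x/\sqrt\varepsilon$, put $P=p_s/p_s(0)$ and $\Psi=qP$. For $\xi_1>0$ we have $\Psi\ge0$ and $-\nabla\cdot(P^{-1}\nabla\Psi)\ge0$. We have just shown that $\Psi\ge cF(\sqrt\varepsilon)$ on the disc of radius $\sqrt L/2$ about $\xi^0=(2\sqrt L,0)$.

On the annulus $\sqrt L/2<|\xi-\xi^0|<2\sqrt L$, Hopf's barrier $e^{-\Lambda|\xi-\xi^0|^2}-e^{-4\Lambda L}$ is a subsolution for large $\Lambda$. The choice of $\Lambda$ does not depend on $\varepsilon$, because $\nabla\ln P$ is bounded. The outer circle passes through the origin, so comparison gives $\partial_1\Psi(0)\ge cF(\sqrt\varepsilon)$.

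Since $\alpha(0)=0$, we have $|\nabla P(0)|=|\nabla\Psi(0)|$. The second derivatives of $P$ are bounded, so $\nabla P$ has no zero for $|\xi|\le cF(\sqrt\varepsilon)$. This proves the following.

**Result 3.** *In system (24) with $\mu>1$ and large $N$, the distance between the saddles of $p_s$ and of $\alpha$ lies between $c\ell_N$ and $C\ell_N$. For $0<\mu<1$ and large $N$, $p_s$ has no critical point within a distance $cN^{-1/2}$ of the saddle of $\alpha$.*

Under (D), the displacement is always small compared to the length $N^{-1/2}$ over which $p_s$ varies near the fixed point. At a saddle with positive trace this can fail.

### G. Dipole and multipole currents

At a sink of an arbitrary system we can go one order further. We assign degree $1$ to $x$ and degree $2$ to $\varepsilon$. Suppose that $\sigma=\sigma_m+O(r^{m+1})$, where $\sigma_m$ is a homogeneous polynomial of degree $m\ge1$. There is a unique homogeneous polynomial $Q(x,\varepsilon)$ of degree $m$ with

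$$
\varepsilon\nabla\cdot(G_*\nabla Q)+\tilde Ax\cdot\nabla Q-\kappa_*Q=-\sigma_m. \tag{26}
$$

Indeed, the operator is block triangular with respect to powers of $\varepsilon$. Its eigenvalues are $n_1\lambda_1+n_2\lambda_2-\kappa_*$, where $\lambda_{1,2}$ are the eigenvalues of $A$ and $n_{1,2}\ge0$. They all have negative real part.

At a sink, Sec. III D gives (17) with $\gamma=1$. Hence $\mathcal L(v-Q)=O(r^{m+1})$. Using (19) with $F=s^{m+1}$ and $\nu>m+1$, and noting that $q-q_*=v+O(v^2)$, we obtain

$$
q=q_*+Q+O(r^{m+1}). \tag{27}
$$

By Schauder's estimate, the remainder is $O(\varepsilon^{(m+1)/2})$ in $C^2$ on bounded sets of $\xi$.

We may always take $m=1$, and then $Q=g\cdot x$ with $g=(\kappa_*\mathrm{Id}-\tilde A^T)^{-1}(\nabla\sigma)_*$. At the maximum $x_p$ of $p_s$, Eqs. (1), (2) and (10) give $\alpha=\varepsilon R\nabla(qd)$. Expanding $\alpha$ about its fixed point $x_\alpha$ determines the shift. Combining (27) with (21) determines the stream function.

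**Result 4.** *At every sink,*

$$
x_p-x_\alpha=\frac1{2N}A^{-1}R\,\big(g+q_*(\nabla\ln d)_*\big)+O(N^{-3/2}). \tag{28}
$$

*If $\omega_*=0$, then in $C^2$ on bounded sets of $\xi$,*

$$
\frac{\psi}{\varepsilon^{1+m/2}\rho(0)}=Q(\xi,1)\,e^{-\xi\cdot U\xi/2}+O(\sqrt\varepsilon). \tag{29}
$$

Equation (28) is a rigorous version, for concentration-dependent $D$, of the shift studied in Ref. [5].

If $\omega_*=0$ and $(\nabla\omega)_*\ne0$, the profile in (29) is $(g\cdot\xi)e^{-\xi\cdot U\xi/2}$. Its only critical points are a nondegenerate maximum and a nondegenerate minimum. The current is thus a dipole, with counter-rotating centers at

$$
x=\pm\frac{U^{-1}g}{\sqrt{2N\,g\cdot U^{-1}g}}+O(1/N).
$$

These centers are of order $N^{-1/2}$ away from $x_\alpha$, whereas the maximum of $p_s$ is only $O(1/N)$ away. This explains the proximity observed for dipoles in Ref. [3].

### H. Stationary currents in model reaction systems

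#### 1. Positive feedback loop

Two genes that regulate each other and whose products decay linearly have a drift of the form

$$
f=\big(F_1(x_2)-d_1x_1,\ F_2(x_1)-d_2x_2\big).
$$

Its divergence is $-d_1-d_2<0$. Result 2 therefore applies to the closed system for any regulation functions and any $D$, provided that the fixed points are interior and nondegenerate. In the bistable regime, $p_s$ has exactly two maxima and one saddle in $K$. If $\omega_*\ne0$ at the saddle, $j_s$ has a saddle there too.

Reference [3] suggested that a saddle of $j_s$ cannot form between two maxima with opposite rotation senses. For large $N$ there is no such obstruction. If we add $x_1$ to the second component of (24), with $\mu>1$, then $\omega$ takes the values $-1$ and $3$ at the sinks and $1$ at the saddle. By Result 2(b), $j_s$ has two counter-rotating centers and a saddle close to that of $\alpha$.

#### 2. Non-physical probability currents

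The FPE of a mass-action network with detailed balance can carry spurious currents [15]. Label the reversible reaction pairs by $i$, with stoichiometric vectors $S_i$ and propensities $w_i^\pm$. At $\varepsilon=0$, detailed balance gives $\ln(w_i^+/w_i^-)=-S_i\cdot\nabla V$. Here $V$ is the free energy, which has a nondegenerate minimum at the positive equilibrium. Placing this point at the origin, we have

$$
f=-\sum_iS_i(w_i^++w_i^-)\tanh\frac{S_i\cdot\nabla V}2=-\frac12D\nabla V+O(|x|^3).
$$

The equilibrium is thus a sink with $\omega=O(r^2)$, so (29) holds with $m=2$. Both the vortex term and the dipole term are absent. For $|x|=O(N^{-1/2})$ we obtain $|j_s|/p_s=O(N^{-3/2})$, compared with $N^{-1/2}$ for a vortex and $N^{-1}$ for a dipole.

Consider the symmetric network $\emptyset\rightleftarrows X$, $\emptyset\rightleftarrows Y$, $X\rightleftarrows Y$ of Ref. [3]. Let $k_d$ be the decay rate, $k_c>0$ the conversion rate and $\bar x$ the equilibrium concentration of each species. In terms of the concentrations $x_1,x_2$, put

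$$
y_1=\frac{x_1+x_2}{2\bar x}-1,\qquad y_2=\frac{x_1-x_2}{2\bar x},\qquad k=1+\frac{2k_c}{k_d}.
$$

Up to constant factors,

$$
f=-\begin{pmatrix}y_1\\ky_2\end{pmatrix},\qquad
D=\begin{pmatrix}2+y_1&y_2\\y_2&2k+(2k-1)y_1\end{pmatrix},\qquad
\omega=-\frac{k-1}{4k}\,y_1y_2+O(r^3).
$$

There is no constant term of order $\varepsilon$, because $\omega$ is odd in $y_2$. The matrices $A$, $G_*$ and $U$ are diagonal, so (26) gives $Q\propto y_1y_2$. The profile (29) then has a saddle at the origin and four centers of alternating rotation sense, all nondegenerate. This proves, for large $N$, the quadrupole found numerically in Ref. [3].

## IV. Conclusion

We have shown that the ratio of stream function and stationary density can be bounded by trial functions built from the coefficients of the FPE alone. Under Dulac's condition, this turns the leading-order correspondence of Ref. [3] into an exact count of critical points for large $N$. The count includes saddles and does not depend on the smoothness of the quasipotential.

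The method also shows when a critical point of $p_s$ stays close to the fixed point of the convective field. At a sink it always does, to order $1/N$. At a saddle it does under Dulac's condition, at an optimal rate set by the eigenvalue ratio, and it can fail to do so when the trace is positive.

The global statements assume a reflecting boundary and a positive definite diffusion matrix, and they leave out an arbitrarily thin strip along the boundary. We have not established a correspondence for sources, or for saddles in systems that violate (D). All results concern the FPE rather than the master equation, and the comparison principle relies on there being two independent concentrations.
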